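# The payoff Jacobian of an action-graph game by deleting players

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhat and Leyton-Brown bounded the time needed to compute the payoff Jacobian of an action-graph game. In particular, they showed that it is polynomial for symmetric games of bounded in-degree. We derive their general, graphical and symmetric bounds from one observation: averaging over one player's action never enlarges a payoff table. Once all but two players have been averaged out, the tables contain the Jacobian entries for those two. As a by-product, for fixed in-degree bound $d\ge2$, the entire Jacobian of an $n$-player game can be computed in $O(n^{d+1})$ time per action, plus the time to write it down.

## 1. The problem

An action-graph game has players $1,\dots,n$ with nonempty, possibly overlapping action sets $S_1,\dots,S_n$, whose union is $S$. Each action $s$ has a neighbourhood $\nu(s)\subseteq S$. The payoff for playing $s$ depends only on how many players choose each action in $\nu(s)$. Put $I=\max_s|\nu(s)|$ and $\bar n=n-2$. To avoid trivial cases, assume $n\ge3$ and $I\ge1$.

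When $s$ is fixed, let $e_a\in\mathbb Z^{\nu(s)}$ be the unit vector of $a$ if $a\in\nu(s)$, and the zero vector otherwise. If player $i$ plays $s$ and each other player $k$ plays $a_k$, then $i$ receives

$$u_s\Big(\sum_{k\ne i}e_{a_k}\Big).$$

Her own contribution to the counts is constant and is absorbed into $u_s$. Each $u_s$ is given as a table whose *keys* are the vectors that can occur in this expression. Let $M$ be the largest number of keys in a table.

Let $\sigma$ be a mixed strategy profile. The *payoff Jacobian* records the derivative of $i$'s expected payoff from $s\in S_i$ with respect to $\sigma_j(t)$, for $t\in S_j$. This is zero if $i=j$, and otherwise equals

$$J(i,s;j,t)=\sum_{(a_k)_{k\ne i,j}}\ \Big(\prod_{k\ne i,j}\sigma_k(a_k)\Big)\ u_s\Big(e_t+\sum_{k\ne i,j}e_{a_k}\Big),\tag{1}$$

where each $a_k$ ranges over $S_k$. In the *symmetric case* all players have the same action set and strategy, and only the block $J(1,\cdot\,;2,\cdot)$ is required.

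As in [1], arithmetic has unit cost. A *table operation* forms a key and looks it up or inserts it. With a balanced search tree this takes $\operatorname{poly}(n,|S|)$ time.

## 2. Previous results and what is new

Bhat and Leyton-Brown [1] proved that the Jacobian can be computed within the following times.

* **(A)** $(I+1)^{\bar n}\operatorname{poly}(\bar n,|S|)$ in general (their Theorem 1).
* **(B)** $\operatorname{poly}(\bar n^{I})\operatorname{poly}(|S|)$ in the symmetric case (their Theorem 2).
* **(C)** $\operatorname{poly}(\alpha^f)\operatorname{poly}(\bar n,|S|)$ for graphical games (their Corollary 1). Here the action sets are disjoint and have size at most $\alpha$, and each $\nu(s)$ meets at most $f$ of them.

Their proof of (B) projects the game onto a neighbourhood, groups pure profiles into classes, counts the classes by multinomial coefficients, and updates probabilities along a Gray code. Wiedenbeck and Brinkman [5] give a streamlined multinomial treatment of the symmetric case.

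Jiang and Leyton-Brown [2] (see also [3]) removed the symmetry assumption. They compute expected payoffs, and hence the Jacobian, in time polynomial in the size of the tables. For fixed $I$, the main step of one expected payoff computation takes $O(n^{I+1})$ time. Theirs is the simplest earlier proof I know that covers (A)–(C). It projects the strategies onto $\nu(s)$ and a dummy action, builds the probability distribution of the count vector by dynamic programming, and then sums the payoffs against that distribution. Daskalakis, Schoenebeck, Valiant and Valiant [4] also compute the distribution first and then sum.

**The new proof** (Section 3) dispenses with the distribution of the count vector, which all these methods compute. It repeats a single operation on the input table until the answer can be read off. There is no projected game, no set of configurations to grow, and no final summation. The bounds in Section 3 are known; the contribution is the proof.

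**A faster algorithm** (Section 4) follows because payoff tables shrink as players are deleted. I have not found its running time in the literature.

The operation itself is classical. It is conditional expectation, and on a simplex it is the de Casteljau step for evaluating a polar form [6, 7]. As a linear map it is the transpose of the distribution update in [2]. No result from these sources is used below.

## 3. The proof

**Theorem 1.** *For every action-graph game and every mixed profile, the Jacobian can be computed with $O(n^3|S|^2M)$ arithmetic and table operations.*

*Proof.* Fix $i\ne j$ and $s\in S_i$. To *delete player $k$* from a table $g$, replace it by

$$(T_kg)(c)=\sum_{a\in S_k}\sigma_k(a)\,g(c+e_a),\tag{2}$$

defined at those $c$ for which every term on the right is defined.

Pick any $b\in S_k$. Every key of $T_kg$ is a key of $g$ minus $e_b$. So $T_kg$ is no larger than $g$, and one pass through $g$ computes it with $O(|S|)$ operations per key.

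Starting from $u_s$, delete every player except $i$ and $j$. Expanding (2) once for each deleted player shows that the final table's value at $e_t$, for $t\in S_j$, is the sum (1). This value is defined because every term of (1) is.

There are at most $n^2|S|$ triples $(i,j,s)$. Each needs $n-2$ deletions, and each deletion costs $O(|S|M)$. ∎

In game terms, deleting a player leaves an action-graph game with one player fewer. Deleting $n-2$ players leaves a two-player game, whose payoff matrices are blocks of the Jacobian.

**Corollary.** *Bounds (A), (B) and (C) hold. Bound (B) holds without any symmetry assumption.*

*Proof.* The running time is $M\operatorname{poly}(n,|S|)$, so we only need to count the keys of the input.

(A) A key is a sum of $n-1$ vectors, each with at most $I+1$ possible values. Hence $M\le(I+1)^{n-1}\le(|S|+1)(I+1)^{\bar n}$.

(B) A key has at most $I$ coordinates, each in $\{0,\dots,n-1\}$. Hence $M\le n^I$. For $n\ge4$ we have $n\le\bar n^2$, so both $M$ and $n$ are at most $(\bar n^I)^2$. For $n=3$, bound (A) is already polynomial in $|S|$.

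(C) A key is determined by the actions of at most $f$ players. Hence $M\le\alpha^f$. ∎

This completes the proof of the results of [1]. The algorithm never divides, so zero probabilities need no special treatment.

**Example.** Let $n=4$ and $\nu(s)=\{a\}$, with $a$ and some other action available to everyone. The table is a list $g(0),g(1),g(2),g(3)$. Deleting a player who chooses $a$ with probability $p$ replaces $g(c)$ by $(1-p)g(c)+p\,g(c+1)$ and shortens the list by one. After two deletions, two numbers remain. They are the Jacobian entries for $t\ne a$ and for $t=a$.

**Payoffs given by a subroutine.** The same bounds hold if $u_s$ is evaluated on request. In that case, evaluate (2) recursively from the points $e_t$ and cache the results. At each depth, adding one fixed choice of actions for the players not yet expanded maps the requested arguments injectively to keys of $u_s$. So at most $M$ values are computed at each depth.

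## 4. Sharper running times

This section is not needed for (A)–(C). Here $I\le d$ for a constant $d$, on which the implied constants may depend.

Copy each $u_s$ into an array indexed by $\{0,\dots,n-1\}^{\nu(s)}$, putting zero in the unused cells. This does not change (1), and a lookup now takes constant time. Set $\sigma_k(a)=0$ for $a\notin S_k$. The terms of (2) with $a\notin\nu(s)$ combine into one term of weight $1-\sum_{a\in\nu(s)}\sigma_k(a)$. Thus a deletion turns an array of side $r$ into an array of side $r-1$ in $O(r^d)$ time.

### All pairs of players at once

Writing down a count distribution for each pair of players requires $\Theta(n^{d+2})$ numbers per action in the worst case. Deletion does better, because the work on large arrays can be shared between pairs. Similar sharing is used in dimension trees for dense tensors [8].

**Theorem 2.** *Fix $d\ge2$ and let $m=\sum_k|S_k|$. If $I\le d$, the entire $m\times m$ Jacobian at any mixed profile can be computed in time $O(|S|\,n^{d+1}+m^2)$.*

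*Proof.* Fix $s$. Start with the array $u_s$ and all $n$ players, and proceed recursively.

* If two players remain, store the array for that pair.
* If $r\ge3$ players remain, split them into three groups whose sizes differ by at most one. For each group, delete its members from a copy of the array and recurse on the other two groups.

Any two players avoid at least one of three groups, so every pair $\{i,j\}$ reaches a leaf. As in Theorem 1, the array at that leaf has value $J(i,s;j,t)$ at $e_t$ whenever $s\in S_i$ and $t\in S_j$. The order of the deletions does not affect the expansion (1).

Consider a call with $r\ge3$ players, and put $q=r-2$. Its array has side $r\le3q$, and it makes $r$ deletions. Its own work, including any children that are leaves, is therefore at most $Aq^{d+1}$ for a constant $A$.

Each group has at least $\lfloor r/3\rfloor\ge q/3$ members, so each child has parameter at most $2q/3$. By induction on $q$, the total work is at most $9Aq^{d+1}$, since for $d\ge2$

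$$Aq^{d+1}+3\cdot9A\,(2q/3)^{d+1}\le Aq^{d+1}+8Aq^{d+1}.$$

Doing this for every $s$ costs $O(|S|n^{d+1})$. Each of the $m^2$ entries is then either zero or a single lookup. ∎

### The exact exponent in the symmetric case

The proof of (B) in [1] gives the more specific bound $O(|S|^2n^I)$ for fixed $I$. For completeness, we recover this too.

**Proposition 3.** *For fixed $I$, the symmetric Jacobian can be computed in time $O(|S|\,n^I+|S|^2)$.*

*Proof.* Fix $s$. Put $p_a=\sigma_1(a)$ for $a\in\nu(s)$, and $p_0=1-\sum_{a\in\nu(s)}p_a$. Every deletion is the same operator

$$T=p_0\,\mathrm{Id}+\sum_{a\in\nu(s)}p_aE_a,\qquad (E_ag)(c)=g(c+e_a).$$

The shifts $E_a$ commute, so the multinomial theorem gives the formula of [1]:

$$J(1,s;2,t)=(T^{\bar n}u_s)(e_t)=\bar n!\sum_{c\ge0,\ |c|\le\bar n}\frac{p_0^{\bar n-|c|}}{(\bar n-|c|)!}\Big(\prod_{a\in\nu(s)}\frac{p_a^{c_a}}{c_a!}\Big)u_s(c+e_t),$$

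where $|c|=\sum_a c_a$ and $0^0=1$. Tabulate $\bar n!$ and the numbers $p_0^h/h!$ and $p_a^h/h!$ for $h\le\bar n$ in $O(n)$ time. Nested loops then evaluate the sum in $O(n^I)$ time. For each $s$ at most $I+1$ sums are needed, since $e_t$ takes at most $I+1$ values. Writing out the matrix takes $O(|S|^2)$ time. ∎

## References

1. N. A. R. Bhat and K. Leyton-Brown. Computing Nash equilibria of action-graph games. *UAI*, 2004. arXiv:1207.4128.
2. A. X. Jiang and K. Leyton-Brown. A polynomial-time algorithm for action-graph games. *AAAI*, 2006.
3. A. X. Jiang, K. Leyton-Brown and N. A. R. Bhat. Action-graph games. *Games and Economic Behavior* 71 (2011), 141–173.
4. C. Daskalakis, G. Schoenebeck, G. Valiant and P. Valiant. On the complexity of Nash equilibria of action-graph games. *SODA*, 2009. arXiv:0802.1604.
5. B. Wiedenbeck and E. Brinkman. Data structures for deviation payoffs. *AAMAS*, 2023. arXiv:2302.13232.
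6. C. de Boor. B-form basics. In *Geometric Modeling: Algorithms and New Trends*, SIAM, 1987.
7. L. Ramshaw. Blossoms are polar forms. *Computer Aided Geometric Design* 6 (1989), 323–358.
8. L. Ma and E. Solomonik. Accelerating alternating least squares for tensor decomposition by pairwise perturbation. arXiv:1811.10573.
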